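\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\J}{\mathcal J}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spe}{sp}

\title{A projectivity theorem for compactified Jacobians of reduced curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every V-stability condition on a reduced curve determines a proper compactified Jacobian. This space is known to be projective when the condition is classical, that is, induced by a numerical polarization. We prove the converse for curves with arbitrary singularities, in any characteristic, by recovering a polarization from an ample line bundle. We also show that the converse fails for families: there is a relatively projective compactified Jacobian that is isomorphic to no classical one. Together, the two results answer a question of Viviani.
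\end{abstract}

\maketitle

\section{Introduction}

The Jacobian of a smooth curve is projective, and so are the compactified Jacobians of singular curves constructed by Oda and Seshadri \cite{OS}, Simpson \cite{Si}, Caporaso \cite{Ca} and Esteves \cite{Es}. These constructions select sheaves by means of a numerical polarization, a real weight on each irreducible component, and the resulting spaces are now called \emph{classical}. Pagani and Tommasi \cite{PT1} discovered non-classical compactifications of the universal Jacobian in genus one, and Viviani \cite{V1} found non-classical ones for a single nodal curve. Fava, Pagani and Viviani \cite{FPV} then attached a compactified Jacobian $J_X(s)$ to every \emph{V-stability condition} $s$ on a reduced curve $X$, or on a family of such curves. For nodal curves these are exactly the smoothable compactified Jacobians \cite{PT2,V1,FPV2}.

The spaces $J_X(s)$ are proper, and their projectivity is listed as an open problem in \cite{V1} and \cite{FPV}. The closest result is due to Viviani \cite{V2}: among the compactified universal Jacobians over $\overline{\mathcal M}_{g,n}$, classified in \cite{FPV3}, only the classical ones are relatively projective. His proof computes the Picard group of the universal Jacobian and does not apply to other families or to a fixed curve. He leaves open the following question:
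\begin{equation}\label{eq:question}
\text{\emph{can a non-classical $J_X(s)$ be projective, for a reduced curve or a family of them?}}
\end{equation}
We answer both parts. For a fixed curve the answer is no, whatever the singularities are.

\begin{thm}[Theorem \ref{thm:main1}]
Let $X$ be a connected reduced projective curve over an algebraically closed field, and let $s$ be a V-stability condition on $X$. Then $J_X(s)$ is projective if and only if $s$ is classical.
\end{thm}

For families the answer is yes.

\begin{thm}[Theorem \ref{thm:main2}]
There are a flat projective family of connected reduced curves $\X$ over an irreducible curve $S$, and a V-stability condition $s$ on it, such that $J_{\X}(s)$ is projective over $S$ and is not isomorphic to any classical compactified Jacobian of $\X/S$.
\end{thm}

Our argument has a parallel in the Torelli theorem of Abreu and Pacini \cite{AP}, who reconstruct a biconnected graph from its poset of quasistable divisors. They recognize the bond around a vertex as a simplex in the poset \cite[Lemmas 5.15 and 5.16]{AP}. They also show that data read at different places of the poset agree, by joining the places with elementary configurations and treating an exceptional one separately \cite[Propositions 3.3 and 5.6]{AP}. Here we reconstruct a polarization. Geometrically, the simplex of a bond $Y\cap Y^c$ is a projective space of extensions. Its lines define a curve class $\gamma_Y$ on the quasistable refinement of $J_X(s)$. When no sheaf is strictly semistable, the polarization attached to an ample line bundle is
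\[
\psi_Y=s_Y-\frac{\deg\gamma_Y}{\deg\gamma_Y+\deg\gamma_{Y^c}}.
\]

The main difficulty comes from points with three or more branches. They can produce components of $J_X(s)$ that are quotients of Grassmannians and have dimension larger than the genus. No single nodal deformation of $X$ sees all the stability inequalities. We therefore use many of them, and prove that they give the same class $\gamma_Y$ by joining them with three elementary moves (Section \ref{sec:special}). At the points where no such deformation produces a line, we use Mumford's argument that a projective quotient comes from a linearization \cite[Chapter 1, \S4]{MFK}. Testing stability on curves with two and three components is an idea from \cite{KP,PT2,V1}.

Two things lie outside this paper. We do not treat compactified Jacobians that are not of V-type, and we do not characterize the families for which Question \eqref{eq:question} has a positive answer.

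\section{Preliminaries}

\subsection{Curves and sheaves}

We fix an algebraically closed field $k$. A \emph{curve} is a connected reduced projective scheme of pure dimension one over an algebraically closed extension of $k$. A \emph{subcurve} $Y$ is a union of irreducible components, and $Y^c$ is the union of the others. Following \cite{AP}, we call $Y$ a \emph{hemisphere} if $Y$ and $Y^c$ are nonempty and connected; the term used in \cite{FPV} is biconnected. A \emph{triple} consists of three hemispheres that cover the curve and have no common components. Its members meet pairwise. The graph $\Gamma_X$ has the components of $X$ as vertices, two being adjacent if they meet. A \emph{partial normalization} is a finite birational morphism of curves.

A \emph{sheaf} is a torsion-free coherent sheaf of rank $1$ on every component. We write $I_Y$ for $I|_Y$ modulo torsion, and $I^Y$ for the kernel of $I\to I_{Y^c}$. Thus $\chi(I)=\chi(I^Y)+\chi(I_{Y^c})$. The integer $\chi(I_Y)$ does not increase under specialization, as one sees by extending the quotient $I_Y$ flatly.

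\begin{Lem}\label{lem:split}
Let $G$ be a connected spanning subgraph of $\Gamma_X$. For a hemisphere $Y$, let $n(Y)$ be the total number of connected components of $Y$ and of $Y^c$ in $G$. If $Y$ is disconnected in $G$, there is a triple $(Y_1,Y_2,Y^c)$ such that no edge of $G$ joins $Y_1$ to $Y_2$, and $n(Y_i)<n(Y)$ for $i=1,2$.
\end{Lem}

\begin{proof}
Since $Y$ is connected in $\Gamma_X$, its $G$-components can be divided into two nonempty groups $Y_1,Y_2$, each connected in $\Gamma_X$. Every $G$-component of $Y$ is joined to $Y^c$ by an edge of $G$. So $Y_i^c$ is connected in $\Gamma_X$ and has no more $G$-components than $Y^c$.
\end{proof}

A \emph{numerical polarization} $\psi$ of characteristic $d\in\mathbb Z$ assigns real numbers with sum $d$ to the components of $X$. We write $\psi_Y$ for the sum over $Y$.

\begin{Lem}\label{lem:additive}
Suppose that real numbers $\psi_Y$ are given for all hemispheres, with $\psi_Y+\psi_{Y^c}=d$ for every $Y$, and $\psi_{Y_1}+\psi_{Y_2}+\psi_{Y_3}=d$ for every triple. Then they come from a numerical polarization.
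\end{Lem}

\begin{proof}
Let $G$ be a spanning tree of $\Gamma_X$. There is a polarization of characteristic $d$ with the given values on the two sides of each edge of $G$, that is, on the hemispheres with $n(Y)=2$. By Lemma \ref{lem:split} and induction on $n(Y)=n(Y^c)$, it has the given value on every hemisphere.
\end{proof}

\subsection{Stability conditions}

A \emph{V-stability condition} $s$ of characteristic $d$ assigns an integer $s_Y$ to each hemisphere, subject to two rules.
\begin{enumerate}
\item The number $s_Y+s_{Y^c}-d$ is $0$ or $1$. If it is $0$, then $Y$ is called \emph{degenerate}.
\item A triple has $0$, $1$ or $3$ degenerate members, and its \emph{excess} $\sigma=s_{Y_1}+s_{Y_2}+s_{Y_3}-d$ lies in $\{1,2\}$, $\{1\}$ or $\{0\}$, respectively.
\end{enumerate}
The condition $s$ is \emph{general} if no hemisphere is degenerate, and \emph{classical} if $s_Y=\lceil\psi_Y\rceil$ for some numerical polarization $\psi$ of characteristic $d$. On a family of curves, a V-stability condition or a numerical polarization consists of one on each geometric fibre, such that the value on a subcurve equals the value on each of its limits.

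A sheaf $I$ is \emph{semistable} if $\chi(I)=d$ and $\chi(I_Y)\ge s_Y$ for all hemispheres. It is \emph{polystable} if, in addition, $I=I_Y\oplus I_{Y^c}$ whenever $Y$ is degenerate and $\chi(I_Y)=s_Y$.

\begin{Thm}[{\cite[Theorems A and B, Proposition 6.17]{FPV}}]\label{thm:FPV}
Let $s$ be a V-stability condition on a flat projective family of curves $\X$ over a Noetherian scheme $S$. The semistable sheaves form an open substack $\J_\X(s)$ of the stack of sheaves, with a good moduli space $J_\X(s)$ that is proper over $S$. For a curve $X$ over $k$, the closed points of $\J_X(s)$ are the polystable sheaves, the space $J_X(s)$ is a scheme, and it is projective if $s$ is classical.
\end{Thm}

Good moduli spaces commute with base change \cite[Proposition 4.7]{Al}.

Fix a component $X_0$ of $X$. Set $s'_Y=s_Y+1$ if $Y$ is degenerate and contains $X_0$, and $s'_Y=s_Y$ otherwise. The two rules show that $s'$ is a general V-stability condition. We call it the \emph{quasistable refinement} of $s$, after \cite{Es}. The inclusion of stacks induces a morphism $\pi\colon J_X(s')\to J_X(s)$.

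If $s$ is general, a sheaf with $\chi(I)=d$ is semistable if and only if
\begin{equation}\label{eq:twosided}
\chi(I^Y)<s_Y\le\chi(I_Y)
\end{equation}
for all hemispheres. These inequalities for $Y$ are equivalent to the ones for $Y^c$.

The functor $I\mapsto I^*=\mathcal Hom(I,\omega)$ is an exact involution on flat families of sheaves, compatible with base change \cite[Theorem 1.10]{AK} and with pushforward along partial normalizations. We have $\chi(I^*)=-\chi(I)$ and $(I^*)_Y=(I^Y)^*$. For general $s$ it therefore identifies $J_X(s)$ with $J_X(s^*)$, where $s^*_Y=1-s_Y$, and it replaces each excess $\sigma$ by $3-\sigma$. We call this \emph{duality}.

If $\nu\colon X'\to X$ is a partial normalization, hemispheres and triples of $X'$ give hemispheres and triples of $X$, so $s$ restricts to $X'$. Compare the next lemma with the restriction to spanning subgraphs in \cite{V1}.

\begin{Lem}\label{lem:push}
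If $s$ is general, $\nu_*$ preserves semistability. Hence it defines a morphism $J_{X'}(s)\to J_X(s)$, also in families.
\end{Lem}

\begin{proof}
We prove \eqref{eq:twosided} for $I=\nu_*I'$ by induction on $n(Y)$, with $G=\Gamma_{X'}$. The case $n(Y)=2$ is the hypothesis. Otherwise, up to replacing $Y$ by $Y^c$, take $Y_1,Y_2$ as in Lemma \ref{lem:split}. Then $I_Y=I_{Y_1}\oplus I_{Y_2}$ and $I^Y=I^{Y_1}\oplus I^{Y_2}$. By the second rule, $s_{Y_1}+s_{Y_2}-1\le s_Y\le s_{Y_1}+s_{Y_2}$, and \eqref{eq:twosided} follows.
\end{proof}

\subsection{Classes of curves}

Fix a prime $\ell$ invertible in $k$. For $Z$ proper over an algebraically closed field, set
\[
H(Z)=\Hom\big(H^2_{\text{\'et}}(Z,\mathbb Z_\ell(1)),\mathbb Q_\ell\big).
\]
This group does not change under extension of the algebraically closed ground field. A morphism from a proper curve to $Z$ has a class in $H(Z)$, whose value on $c_1(\mathcal L)$ is the degree of $\mathcal L$. The class is constant in flat proper families over a connected base, because the trace map commutes with base change \cite[XVIII, 2.9]{SGA4}. A class is \emph{effective} if, over some field extension, it is represented by a nonzero effective $1$-cycle.

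A \emph{deformation} of $X$ is a flat projective family $\X$ over the spectrum $S$ of a complete Noetherian local $k$-algebra, whose closed fibre is $X$ up to extension of algebraically closed fields. Hemispheres and triples of a geometric fibre $X_\eta$ have hemispheres and triples of $X$ as limits. We denote a subcurve and its limit by the same letter. Thus $s$ extends to $\X$. By proper base change, $J_\X(s)$ and $J_X(s)$ have the same cohomology, and we obtain a map
\[
\spe\colon H(J_{X_\eta}(s))\longrightarrow H(J_X(s)).
\]
It commutes with $\pi$, with $\nu_*$ and with duality. If $\xi$ specializes to $\eta$, then $X_\xi$ is a fibre of a deformation of $X_\eta$, obtained by completing at $\eta$ and enlarging the residue field by a flat local extension. By functoriality the maps $\spe$ compose; we call this \emph{transitivity}.

The map $\spe$ preserves effectivity. Indeed, a curve in $J_{X_\eta}(s)$ is defined over the fraction field of a discrete valuation ring mapping locally to $S$, and its closure is flat and proper over that ring.

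Finally, identifying two disjoint sections of a flat family of possibly disconnected curves gives a flat family, compatibly with base change. We call this operation \emph{gluing}.

\section{The class of a hemisphere}

In this section $X$ is nodal. Except in Lemma \ref{lem:sign}, the condition $s$ is general and we write $J_X=J_X(s)$.

Let $Y$ be a hemisphere such that $E=Y\cap Y^c$ has at least two points. Choose sheaves $B$ on $Y$ and $A$ on $Y^c$ with $\chi(B)=s_Y$ and $\chi(A)=d-s_Y$. Trivialize the fibres of $B$ and of $A(E)$ at the points of $E$. For $z\in k^E$ set
\[
I_z=\{(\beta,\alpha)\in B\oplus A(E);\ \alpha(e)=z_e\beta(e)\text{ for all }e\in E\}.
\]
This is an extension of $B$ by $A$. Twisting $A$ by $\OO(1)$, we get a flat family over $\PP(k^E)$. It is stratified by the proper subsets of $E$ along which $I_z$ fails to be locally free, and this is the simplex of \cite{AP}. A \emph{$Y$-line} is the restriction of such a family to a line in $\PP(k^E)$. It is \emph{semistable} if all its members are.

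We have $(I_z)_Y=B$ and $\chi(I_z^Y)=s_Y-|\{e;\,z_e\ne0\}|$, so \eqref{eq:twosided} holds for $Y$ whenever $z\neq0$. Hence, if $X$ has two components, all $Y$-lines are semistable. They then have the same class, since line bundles of given degree on an integral nodal curve form a connected family and every sheaf is a limit of line bundles.

\begin{Def}
In the base of the semiuniversal deformation of $X$, let $S_Y$ be the locus where the nodes in $E$ persist. It is regular, and its geometric generic fibre has two smooth components $Y$ and $Y^c$. We let $\gamma_Y\in H(J_X)$ be the specialization of the class of a $Y$-line on this fibre, and we set $\lambda_Y=\gamma_Y+\gamma_{Y^c}$.
\end{Def}

Duality turns $Y$-lines into $Y^c$-lines, so it exchanges $\gamma_Y$ and $\gamma_{Y^c}$.

\begin{Prop}\label{prop:nodal}
The following hold.
\begin{enumerate}
\item A semistable $Y$-line with $A$ and $B$ invertible has class $\gamma_Y$.
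\item If $Y$ is a hemisphere of a geometric fibre $X_\eta$ of a deformation of $X$, then $\spe$ takes the class $\gamma_Y$ of $X_\eta$ to that of $X$.
\item If $\nu\colon X'\to X$ is a partial normalization on which $Y$ is a hemisphere meeting $Y^c$ at least twice, then $\nu_*$ takes the class $\gamma_Y$ of $X'$ to that of $X$.
\end{enumerate}
\end{Prop}

\begin{proof}
Over $S_Y$ the family is a union of two flat families meeting along sections. Let $\eta$ be a geometric point of $S_Y$, and take a semistable $Y$-line on $X_\eta$ with $A,B$ invertible. All the data defining it lift to the complete local ring of $S_Y$ at $\eta$, and the lifted line is semistable by openness. Its generic fibre is a $Y$-line over the generic point of $S_Y$. By transitivity,
\begin{equation}\label{eq:anyline}
\text{the class of the given line on $X_\eta$ specializes to }\gamma_Y.
\end{equation}
Taking $\eta$ to be the closed point gives (1).

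In (2) we may assume that the deformation is the semiuniversal one, and then $\eta\in S_Y$. The generic fibre over $S_Y$ is a fibre of a deformation of $X_\eta$. By \eqref{eq:anyline} applied to the curve $X_\eta$, the class of a $Y$-line on that fibre specializes to the class $\gamma_Y$ of $X_\eta$. Transitivity gives (2).

For (3), deform $X'$ by smoothing its nodes outside $Y\cap Y^c$, and glue sections to obtain a deformation of $X$. Both generic fibres have two components, and the pushforward of a $Y$-line is a $Y$-line. We conclude by (1) and (2).
\end{proof}

\begin{Prop}\label{prop:triple}
Let $(Y_1,Y_2,Y_3)$ be a triple with excess $\sigma$. Then the three classes $\lambda_{Y_i}$ are equal to one class $\lambda$, and $\gamma_{Y_1}+\gamma_{Y_2}+\gamma_{Y_3}=\sigma\lambda$.
\end{Prop}

\begin{proof}
By duality we may assume $\sigma=1$. By symmetry it suffices to prove
\begin{equation}\label{eq:break}
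\gamma_{Y_3^c}=\gamma_{Y_1}+\gamma_{Y_2}.
\end{equation}
By Proposition \ref{prop:nodal}(2) and (3), we may assume that the $Y_i$ are smooth and that $Y_i\cap Y_j$ is a single node $e_{ij}$. Write $s_i=s_{Y_i}$.

Given line bundles $L_j$ on the $Y_j$, the line bundles on $X$ that restrict to them form a $\mathbb G_m$-torsor. Say that this family has \emph{type $i$} if $\chi(L_i)=s_i$ and $\chi(L_j)=s_j+1$ for $j\ne i$. Such a family is the open part of a $Y_i$-line with $B=L_i$ and with $A$ invertible, where $\chi(A|_{Y_j})=s_j$ for $j\neq i$. Every member $I$ of this line satisfies $I^{Y_j}=A^{Y_j}\subsetneq A|_{Y_j}\subset I_{Y_j}$. So the line is semistable, and the closure of a family of type $i$ has class $\gamma_{Y_i}$.

We now break a $Y_3^c$-line, by a construction familiar from Abel maps \cite{CEP}. Let $\mathcal W$ be a regular smoothing of $Y_1\cup Y_2$ over $R=k[[t]]$, with sections $q_1,q_2$ through $e_{13},e_{23}$. Gluing it to $Y_3\times\Spec R$ gives a deformation of $X$. Choose a line bundle $B$ on $\mathcal W$ with Euler characteristics $(s_1,s_2+1)$ on $(Y_1,Y_2)$, and a line bundle $A$ on $Y_3$ with $\chi(A)=s_3-1$.

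Let $\Sigma$ be the blowup of $\PP^1_R$ at the point $z=\infty$ of the closed fibre. Let $C_1$ be the exceptional curve and $C_2$ the other component of the closed fibre. Let $D_1,D_2$ be the strict transforms of the sections $z=0$ and $z=\infty$, so that $\operatorname{div}(z)=D_1-D_2-C_1$. On $\mathcal W\times_R\Sigma$, let $\mathcal B$ be the tensor product of $B$ with the ideal of $Y_1\times C_1$. This ideal is invertible except at one point, where it is the Cohen--Macaulay module $(u,x)$ on $uv=xy$. Hence $\mathcal B$ is a flat family of sheaves over $\Sigma$.

The fibres of $\mathcal B$ over $C_2\setminus C_1$ are $B$, with Euler characteristics $(s_1,s_2+1)$. Over $C_1\setminus C_2$ they are $B(-Y_1)$, with Euler characteristics $(s_1+1,s_2)$. By semicontinuity, the fibre over $C_1\cap C_2$ is a direct sum with Euler characteristics $(s_1,s_2)$.

The restrictions of $\mathcal B$ to $q_1$ and $q_2$ are $\OO(-C_1)$ and $\OO$. Map them to $\OO(D_2)$ by $z_1=z$ and $z_2=1$, which vanish along $D_1$ and $D_2$ respectively. The formula for $I_z$ then defines a flat family of extensions of $\mathcal B$ by $A\boxtimes\OO(D_2)$. Its generic fibre is a $Y_3^c$-line, since $s_{Y_3^c}=s_1+s_2$.

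Remove from the closed fibre of $\Sigma$ the points $C_2\cap D_1$, $C_1\cap D_2$ and $C_1\cap C_2$. What remains of $C_2$ and $C_1$ are families of types $1$ and $2$. The sheaves at the three removed points are pushforwards of line bundles on the chains $(Y_1,Y_2,Y_3)$, $(Y_2,Y_1,Y_3)$ and $(Y_1,Y_3,Y_2)$. Each of these line bundles has Euler characteristic $s_i$ on each end $Y_i$ of its chain, so the sheaves are semistable by Lemma \ref{lem:push}. Thus $\Sigma$ maps to the relative compactified Jacobian, and comparing its two fibres gives \eqref{eq:break}.
\end{proof}

\begin{Lem}\label{lem:sign}
Let $s$ be any V-stability condition on $X$, let $s'$ be its quasistable refinement with respect to $X_0$, and form $\gamma_Y$ using $s'$. Then $\pi_*\gamma_Y=0$ if $Y$ is $s$-degenerate and does not contain $X_0$. Otherwise $\pi_*\gamma_Y$ is effective.
\end{Lem}

\begin{proof}
We may assume that $X$ has two smooth components. In the first case $I_z$ is $s$-semistable for all $z\in k^E$, including $z=0$. The resulting map $k^E\to J_X(s)$ is invariant under scaling, hence constant.

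In the second case, let $z$ have at least two nonzero entries. If $Y$ is degenerate, then $\chi((I_z)_Y)>s_Y$ and $\chi((I_z)_{Y^c})>s_{Y^c}$. So $I_z$ is polystable, whether or not $Y$ is degenerate. Since $A$ and $B$ have only scalar automorphisms, the isomorphism class of $I_z$ determines $z$ up to a scalar. So $\pi$ does not contract a $Y$-line.
\end{proof}

\section{Special deformations}\label{sec:special}

In this section $s$ is general and $X$ is seminormal. This means that the functions on $X$ are the functions on its normalization $C$ that take a single value over each point of $X$. A \emph{branch} is a point of $C$ over a singular point. We fix a local parameter $x_b$ at each branch $b$. An \emph{edge} $bb'$ is a pair of distinct branches over the same point.

\begin{Def}
A \emph{frame} is a set $F$ of edges that connects all the components of $X$ and forms a forest on the branches over each singular point. It is \emph{maximal} if these forests are spanning trees.
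\end{Def}

Let $S_F=\Spec k[[x_{e,b}]]$, with a variable for each $e\in F$ and $b\in e$. For each edge $e=bb'$ of $F$ in turn, glue the sections $x_b=x_{e,b}$ and $x_{b'}=x_{e,b'}$ of $C\times S_F$. They are disjoint at each step, by the forest condition. We obtain a flat family $\X_F$, which does not depend on the order of the edges. Its geometric generic fibre $X_F$ is a nodal curve whose dual graph has edge set $F$. Its closed fibre is a partial normalization of $X$, equal to $X$ if $F$ is maximal. Specialization followed by pushforward gives a map $H(J_{X_F})\to H(J_X)$.

Fix a hemisphere $Y$ of $X$. An edge is \emph{mixed} if it joins $Y$ to $Y^c$, and \emph{pure} otherwise. A frame $F$ is \emph{adapted} to $Y$ if $Y$ is a hemisphere of $X_F$ and $F$ has at least two mixed edges. In this case we let $\gamma^F_Y$ and $\lambda^F_Y$ be the images of $\gamma_Y$ and $\lambda_Y$ in $H(J_X)$. The next two lemmas give three moves that preserve these classes.

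\begin{Lem}\label{lem:slide}
Let $F$ be a frame adapted to $Y$, and let $F'$ be one of the following.
\begin{enumerate}
\item A frame containing $F$.
\item The set obtained from $F$ by replacing an edge $ab$ with $ac$, where $bc$ is a pure edge of $F$ and $c\ne a$. We say that $ab$ \emph{slides} along $bc$.
\end{enumerate}
Then $F'$ is a frame adapted to $Y$, and $\gamma_Y^F=\gamma_Y^{F'}$.
\end{Lem}

\begin{proof}
Only the equality needs proof. In case (1), there is a finite map from the pullback of $\X_F$ to $\X_{F'}$ over $S_{F'}$, and Proposition \ref{prop:nodal}(3) applies to its generic fibre.

In case (2), the restrictions of $\X_F$ to $\{x_{ab,b}=x_{bc,b}\}$ and of $\X_{F'}$ to $\{x_{ac,c}=x_{bc,c}\}$ are the same family. Its geometric generic fibre $Z$, defined over a field $K$, arises from a possibly disconnected nodal curve $N$ by gluing a smooth point on the branch $a$ to the node $bc$.

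Choose a smoothing of this node of $N$ over $K[[t]]$ that preserves the other nodes, with local equation $xy=t$, where $x$ and $y$ restrict to $x_b-x_{bc,b}$ and $x_c-x_{bc,c}$ on the two branches. Choose also a section through the smooth point. Pull back along $t=uv$, and glue this section to the section $(x,y)=(u,v)$. This is a deformation of $Z$ over $K[[u,v]]$.

Its restrictions to the two axes are pulled back from $\X_F$ and $\X_{F'}$, and have generic fibres $X_F$ and $X_{F'}$. Its generic fibre is nodal, and has $Y$ as a hemisphere because $bc$ is pure. By Proposition \ref{prop:nodal}(2), the class $\gamma_Y$ of this fibre specializes to those of $X_F$ and $X_{F'}$. We conclude by transitivity.
\end{proof}

Call the connected components of the pure edges of $F$, on the set of branches, the \emph{clusters} of $F$. By sliding, we can turn each cluster into a star centred at any chosen branch, with all mixed edges ending at the centres. So $\gamma_Y^F$ depends only on the clusters and on which pairs of them are joined by mixed edges.

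The third move carries a branch across the other side of the curve.

\begin{Lem}\label{lem:hop}
Let $F$ be a frame adapted to $Y$ whose only mixed edges are $ab$ and $ab'$, with $a$ on $Y^c$. Let $bc$ be a pure edge of $F$, and let $F'$ be obtained by replacing $bc$ with $b'c$. If $F'$ is adapted to $Y$, then $\gamma_Y^F=\gamma_Y^{F'}$ and $\gamma_{Y^c}^F=\gamma_{Y^c}^{F'}$.
\end{Lem}

\begin{proof}
If $F\setminus\{bc\}$ is adapted to $Y$, we use Lemma \ref{lem:slide}(1). Otherwise, removing $bc$ divides $Y$ into connected parts $Y_0$, containing $b$, and $Y_1$, containing $c$. Since $F'$ is adapted, $b'$ lies on $Y_0$. Set $Y_2=Y^c$. Then $(Y_0,Y_1,Y_2)$ is a triple of $X$.

First we prove $\lambda_Y^F=\lambda_Y^{F'}$. Sliding $ab$ along $bc$ turns $F$ into a frame $F_1$ containing the path $b,c,a,b'$. Sliding $ab'$ along $b'c$ turns $F'$ into a frame $F_1'$ containing the path $b,a,c,b'$. On both $X_{F_1}$ and $X_{F'_1}$ the $Y_i$ form a triple. The two frames are adapted to $Y_0$, and they differ by two slides along $ac$, which is pure with respect to $Y_0$. Lemma \ref{lem:slide} and Proposition \ref{prop:triple} give
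\[
\lambda_Y^F=\lambda_Y^{F_1}=\lambda_{Y_0}^{F_1}=\lambda_{Y_0}^{F'_1}=\lambda_Y^{F'_1}=\lambda_Y^{F'}.
\]
So it is enough to prove one of the two equalities in the statement. By duality we may assume that the triple has excess $2$, and prove $\gamma_Y^F=\gamma_Y^{F'}$.

Gluing $C$ along the edges of $F$ other than $ab,ab',bc$, in generic position, gives a nodal curve with connected components $Y_0,Y_1,Y_2$, on which $a,b,b',c$ are smooth points. Take a one-parameter smoothing of it, extend the four local parameters, and glue along the three remaining edges of $F$, or of $F'$, as in the construction of $\X_F$. By Proposition \ref{prop:nodal}(2) and transitivity, $\gamma^F_Y$ and $\gamma_Y^{F'}$ are the images, under one and the same map, of the corresponding classes for the smoothed curve with $a,b,b',c$ identified. We may therefore assume that the $Y_i$ are smooth and that $X$ has one singular point, with these four branches.

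Choose line bundles $L_i$ on $Y_i$ with $\chi(L_i)=s_{Y_i}$, trivialized near the branches. For $(\mu,z)\in\PP^1\times\PP^1$, let $I_{\mu,z}\subset L_0\oplus L_1\oplus L_2$ consist of the sections $(\beta_0,\beta_1,\beta_2)$ with
\[
\beta_1(c)=\mu_1\beta_0(b)+\mu_2\beta_0(b'),\qquad \beta_2(a)=z_1\beta_0(b)+z_2\beta_0(b').
\]
With $L_1$ and $L_2$ twisted by $\OO(1,0)$ and $\OO(0,1)$, this is a flat family. Each member $I$ has $\chi(I)=d$, because the excess is $2$, and satisfies $I^{Y_i}\subsetneq I_{Y_i}=L_i$ for all $i$. So we have a morphism $\PP^1\times\PP^1\to J_X$.

We claim that $\{[1:0]\}\times\PP^1$ has class $\gamma_Y^F$. Over $S_F$, let $B$ be the line bundle obtained by gluing $L_0$ to $L_1$ along $bc$. Let $A=L_2(-a)$, trivialized near $a$ by $x_a$ times the generator of $L_2$. Let $q_1,q_2$ be the sections on the branches $b,b'$ that are glued to the sections $x_a=y_1$ and $x_a=y_2$. Consider the pairs $(\beta,\alpha)$, where $\beta$ is a section of $B$ and $\alpha$ is a meromorphic section of $A$ with polar part
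\[
\frac{z_1\beta(q_1)}{x_a-y_1}+\frac{z_2\beta(q_2)}{x_a-y_2}.
\]
They form a module on $\X_F$ that is an extension of $B$ by $A$, hence flat. On the closed fibre it is $I_{[1:0],z}$. On $X_F$ we get a $Y$-line, since $\chi(B)=s_{Y_0}+s_{Y_1}-1=s_Y$, and it is semistable by openness. Proposition \ref{prop:nodal}(1) proves the claim.

In the same way, $\{[0:1]\}\times\PP^1$ has class $\gamma_Y^{F'}$. These two curves are algebraically equivalent.
\end{proof}

Two branches over $p$ are \emph{linked} if they lie on the same connected component of the normalization of $X$ at $p$. A singular point with no linked pair is a \emph{star point}. A hemisphere $Y$ is \emph{of star type at $p$} if $Y\cap Y^c=\{p\}$ and $p$ is a star point.

\begin{Prop}\label{prop:independent}
A hemisphere $Y$ has an adapted frame if and only if it is not of star type. In that case the class $\gamma_Y:=\gamma_Y^F$ does not depend on the adapted frame $F$.
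\end{Prop}

\begin{proof}
Suppose that $Y$ is of star type at $p$. If $Y$ is a hemisphere of $X_F$, the branches over $p$ on each side must form one cluster. So $F$ has at most one mixed edge and is not adapted.

Suppose now that $Y$ is not of star type. By Lemma \ref{lem:slide}(1) we need only compare maximal frames. Let $F$ be a maximal adapted frame with at least three mixed edges, two of which lie over the same point. Remove one of these two. The frame remains adapted, and the tree over that point falls into two parts, one of which has branches on both sides. So we can rejoin the parts by a pure edge. By Lemma \ref{lem:slide}(1), this \emph{reduction} does not change the class.

If $|Y\cap Y^c|\ge2$, reductions lead to a maximal frame with exactly one mixed edge over each point of $Y\cap Y^c$. Such frames exist and are adapted. They all have the same clusters, joined in the same way, so they give the same class.

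If $Y\cap Y^c=\{p\}$, reductions lead to a maximal frame with exactly two mixed edges. The branches over $p$ on one side then form one cluster, and those on the other side are divided into two clusters $G,G'$. Such a frame is adapted exactly when the partition $\{G,G'\}$ separates a linked pair. Since $p$ is not a star point, adapted frames exist. It remains to compare these partitions.

Two partitions that separate the same linked pair $b,b'$ are related by moving the other branches across one at a time. Taking the clusters to be stars centred at $b$, $b'$ and a branch $a$ on the other side, each step is covered by Lemma \ref{lem:hop}, possibly with the roles of $Y$ and $Y^c$ exchanged. Any two linked pairs on the same side are separated by a common partition. So all partitions of the same side give the same class.

Finally, let $\{G,G'\}$ and $\{G_1,G_1'\}$ be partitions of opposite sides. A maximal frame whose clusters over $p$ form the path $G,G_1,G',G_1'$ is adapted. Reduction at the last mixed edge gives $\{G,G'\}$, and reduction at the first gives $\{G_1,G'_1\}$.
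\end{proof}

\begin{Prop}\label{prop:triple2}
For a triple $(Y_1,Y_2,Y_3)$ of $X$, one of the following holds.
\begin{enumerate}
\item The three hemispheres are of star type at the same point.
\item None is of star type, and their classes satisfy the relations of Proposition \ref{prop:triple}.
\end{enumerate}
\end{Prop}

\begin{proof}
If the $Y_i$ form a triple of $X_F$ for some frame $F$, then $F$ is adapted to each of them, and (2) follows from Propositions \ref{prop:triple} and \ref{prop:independent}. To construct $F$, start with a spanning tree on the branches of each $Y_i$ over each singular point. We need to add an edge for each pair $Y_i,Y_j$.

If no point lies on all three $Y_i$, these edges can be chosen over three different points. Suppose that $p$ lies on all three. If, say, $Y_1$ and $Y_2$ meet at another point, join them there, and join $Y_3$ to both of them over $p$.

Otherwise all pairwise intersections equal $\{p\}$. If $p$ is a star point, we are in case (1). If not, one of the $Y_i$, say $Y_1$, carries a linked pair. Replace its tree over $p$ by trees on two sets $G,G'$ that separate this pair, and add edges over $p$ along the path $G,Y_2,Y_3,G'$.
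\end{proof}

\section{Projectivity theorem for reduced curves}

We come to the main result.

\begin{Thm}\label{thm:main1}
Let $s$ be a V-stability condition on a curve $X$. Then $J_X(s)$ is projective if and only if $s$ is classical.
\end{Thm}

Hemispheres and triples are determined by the graph $\Gamma_X$, so we obtain the following.

\begin{Cor}
The projectivity of $J_X(s)$ depends only on $\Gamma_X$ and $s$. It does not depend on the genera of the components or on the nature of the singularities.
\end{Cor}

The first step is a reduction to the setting of Section \ref{sec:special}.

\begin{Prop}\label{prop:sn}
Let $\nu\colon X'\to X$ be the seminormalization. Then $\nu_*$ induces a finite morphism $J_{X'}(s)\to J_X(s)$.
\end{Prop}

\begin{proof}
Since $\nu$ is a homeomorphism, the two curves have the same hemispheres, and $I'$ is semistable if and only if $\nu_*I'$ is. A lift to $X'$ of a family $I$ on $X$ is a homomorphism $\nu_*\OO_{X'}\otimes I\to I$ satisfying the module axioms. As $I$ is flat, such homomorphisms are represented by a scheme that is affine over the base \cite[7.7.8]{EGA}, and the axioms are closed conditions. So $\J_{X'}(s)\to\J_X(s)$ is affine. The map of good moduli spaces is then affine \cite[Lemma 4.14]{Al} and proper, hence finite.
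\end{proof}

For the rest of this section $X$ is seminormal, and $s$ need not be general.

\begin{Lem}\label{lem:tight}
For each hemisphere $Y$ there is a polystable sheaf $I$ with $\chi(I_Y)=s_Y$.
\end{Lem}

\begin{proof}
Let $s'$ be the quasistable refinement with respect to a component of $Y^c$, so that $s'_Y=s_Y$. Choose a frame $F$ such that $X_F$ is of compact type and has $Y$ as a hemisphere. On $X_F$ there is a line bundle of Euler characteristic $d$ whose restriction to every hemisphere $Z$ has Euler characteristic $s'_Z$. It is $s'$-semistable. By properness and Lemma \ref{lem:push}, it specializes to an $s'$-semistable sheaf on $X$. This sheaf is $s$-semistable, so it specializes to a polystable one. In this process $\chi(I_Y)$ cannot increase, and cannot drop below $s_Y$.
\end{proof}

Let $p$ be a star point. The normalization at $p$ has connected components $X_1,\dots,X_n$, each with one branch $b_i$ over $p$. The hemispheres of star type at $p$ are the unions $X_N=\bigcup_{i\in N}X_i$, for $\emptyset\ne N\subsetneq\{1,\dots,n\}$. For any other hemisphere $Y$, one of $Y,Y^c$ avoids $p$. Indeed, if $Y$ divides some $X_i$, the side not containing $b_i$ is connected and must lie inside $X_i$.

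Write $s_i=s_{X_i}$. Every sheaf $I$ satisfies
\[
\textstyle\bigoplus_i I_{X_i}(-b_i)\subset I\subset\bigoplus_i I_{X_i}.
\]
If $I$ is polystable, then $\chi(I_{X_i})=s_i$. In fact $\chi(I_{X_i})\le\chi(I^{X_i})+1\le s_i+1$. Equality throughout would make $X_i^c$ degenerate with $\chi(I_{X_i^c})=s_{X_i^c}$, and then $I$ would split, giving $I^{X_i}=I_{X_i}$, a contradiction.

Fix a polystable sheaf $I^0$, set $M_i=I^0_{X_i}$, and identify $\bigoplus M_i|_{b_i}$ with $k^n$. Set
\[
r=d-\sum_i(s_i-1),\qquad m_N=s_{X_N}-\sum_{i\in N}(s_i-1).
\]
Let $Z$ be the Grassmannian of $r$-dimensional subspaces $W\subset k^n$. Let $I_W\subset\bigoplus M_i$ be the preimage of $W$, and let $\rk_W(N)$ be the dimension of the projection of $W$ to $k^N$. Then $\chi(I_W)=d$ and
\[
\chi((I_W)_{X_N})=\rk_W(N)+\sum_{i\in N}(s_i-1).
\]
Away from $p$ the sheaves $I_W$ and $I^0$ agree, so $I_W$ satisfies the inequalities for all the other hemispheres. Hence $I_W$ is semistable exactly on the open set
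\[
U=\{W\in Z;\ \rk_W(N)\ge m_N\text{ for all }N\}.
\]
We obtain a morphism $\varphi\colon U\to J_X(s)$, invariant under the torus $T=\mathbb G_m^n$.

\begin{Lem}\label{lem:affine}
The morphism $\varphi$ is affine. Moreover, for each $N$ there is $W\in U$ with $\rk_W(N)=m_N$.
\end{Lem}

\begin{proof}
For the second statement, apply Lemma \ref{lem:tight} to $X_N$. The resulting sheaf $I$ has $\chi(I_{X_i})=s_i$ for all $i$, so its image in $\bigoplus I_{X_i}|_{b_i}\cong k^n$ is such a subspace.

For the first, it suffices to show that $U\to\J_X(s)$ is affine, since the map to the good moduli space is cohomologically affine \cite[Proposition 3.3]{Al}. Choose a smooth point on each component of $X$. Let $I$ be a semistable family over a scheme $S$. We claim that lifts of $I$ to $U$ are the same as homomorphisms $h\colon I\to\bigoplus M_i\otimes\OO_S$ that are nonzero at the chosen points of every fibre.

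A lift gives such an $h$, because $m_{\{i\}}=1$ forces $I_W\to M_i$ to be surjective. Conversely, on each fibre $h$ induces injections $I_{X_i}\to M_i$. They are isomorphisms, because $\chi(I_{X_i})\ge s_i=\chi(M_i)$. So $h$ is injective with flat cokernel, and each of its components is surjective. Multiplying by the ideal of $p$, we see that the image contains $\bigoplus M_i(-b_i)\otimes\OO_S$. It therefore defines an $S$-point of $U$, proving the claim.

The homomorphisms $h$ are represented by a scheme affine over $S$ \cite[7.7.8]{EGA}. The conditions at the chosen points ask finitely many sections of line bundles to be nonzero, so they define an affine open immersion.
\end{proof}

\begin{Prop}\label{prop:star}
If $J_X(s)$ is projective, there are real numbers $\psi_1,\dots,\psi_n$ with sum $d$ such that $s_{X_N}=\lceil\sum_{i\in N}\psi_i\rceil$ for all $N$.
\end{Prop}

\begin{proof}
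It suffices to find $u\in\mathbb R^n$ with sum $r$ and $m_N=\lceil u_N\rceil$, where $u_N=\sum_{i\in N}u_i$, and to set $\psi_i=u_i+s_i-1$. If $r=n$, then $m_N=|N|$ by Lemma \ref{lem:affine}, and we take $u_i=1$. Assume $1\le r<n$.

Embed $J_X(s)$ in a projective space. Let $g_0,\dots,g_m$ be the pullbacks to $U$ of the coordinates, omitting those that vanish identically. By Lemma \ref{lem:affine}, the sets $U_j=\{g_j\ne0\}$ form an affine cover of $U$.

Let $\Delta$ be the sum of the prime divisors of $Z$ contained in $Z\setminus U$. Let $D_0$ be the closure of $\operatorname{div}(g_0)$ plus a large multiple of $\Delta$, so that $D_j=D_0+\operatorname{div}(g_j/g_0)\ge\Delta$ for all $j$. The complement of the affine open set $U_j$ in $Z$ has pure codimension one, so it is the support of $D_j$.

The divisors $D_j$ are $T$-invariant and differ by $T$-invariant rational functions. Hence they are cut out by forms $G_j$ in the Pl\"ucker coordinates, with a common degree $q$ and a common weight $w\in\mathbb Z^n$. We have $q>0$, since $Z$ is not affine. Set $u=w/q$.

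Let $W\in U$ satisfy $\rk_W(N)=m_N$, and choose $j$ with $G_j(W)\ne0$. A monomial $p_{P_1}\cdots p_{P_q}$ of $G_j$ that is nonzero at $W$ has $|P_t\cap N|\le m_N$ for all $t$, while $\sum_t|P_t\cap N|=qu_N$. So $u_N\le m_N$ for every $N$. If $X_N$ is degenerate, then $m_N+m_{N^c}=r$, and hence $u_N=m_N$.

If $X_N$ is not degenerate, then $m_N+m_{N^c}=r+1$. Suppose that $u_N=m_N$. Then every monomial of $G_j$ that is nonzero at $W$ has $|P_t\cap N|=m_N$ for all $t$. Let $W_0$ be the direct sum of $W\cap k^{N^c}$ and the projection of $W$ to $k^N$. Its Pl\"ucker coordinates are those of $W$ when $|P\cap N|=m_N$, and zero otherwise. So $G_j(W_0)\ne0$, and $W_0\in U$. But $\rk_{W_0}(N^c)=r-m_N<m_{N^c}$, a contradiction. Thus $u_N<m_N$, and likewise $u_{N^c}<m_{N^c}$. Together these give $m_N-1<u_N<m_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
One implication is part of Theorem \ref{thm:FPV}. For the other, Proposition \ref{prop:sn} allows us to assume that $X$ is seminormal. Let $\mathcal L$ be ample on $J_X(s)$, and let $s'$ be the quasistable refinement with respect to a component $X_0$. We define $\psi_Y$ for each hemisphere $Y$.

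If $Y=X_N$ is of star type, set $\psi_Y=\sum_{i\in N}\psi_i$, using Proposition \ref{prop:star} once for each star point.

Otherwise, let $\gamma_Y\in H(J_X(s'))$ be the class given by Proposition \ref{prop:independent}, and let $\rho_Y$ be the degree of $\mathcal L$ on $\pi_*\gamma_Y$. Compute $\gamma_Y$ with a maximal frame $F$, so that $\X_F$ is a deformation of $X$. By Lemma \ref{lem:sign}, we have $\rho_Y=0$ if $Y$ is degenerate and does not contain $X_0$, and $\rho_Y$ is a positive integer in all other cases. Set
\[
\psi_Y=s'_Y-\frac{\rho_Y}{\rho_Y+\rho_{Y^c}}.
\]
If $Y$ is not degenerate, then $s_Y-1<\psi_Y<s_Y$. If $Y$ is degenerate, the fraction equals $s'_Y-s_Y$, so $\psi_Y=s_Y$.

In all cases $\lceil\psi_Y\rceil=s_Y$ and $\psi_Y+\psi_{Y^c}=d$. Consider a triple. In case (1) of Proposition \ref{prop:triple2}, its three values of $\psi$ add up to $d$ by construction. In case (2), the three fractions have the same denominator and add up to the excess of the triple for $s'$, so again the sum is $d$. By Lemma \ref{lem:additive}, $\psi$ is a numerical polarization. Hence $s$ is classical.
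\end{proof}

\begin{Rem}
Non-classical conditions exist \cite{V1}, so the theorem also gives a negative answer to the projectivity question of \cite{V1,FPV}. Here is an example in the spirit of \cite{PT1}. Let $X$ have six components that meet pairwise, for instance six concurrent lines, and let $d=2$. Set $s_Y=1$ if $Y$ has at most two components, and $s_Y=2$ if it has at least four. On the remaining subcurves choose values in $\{1,2\}$ with $s_Y+s_{Y^c}=3$, taking the value $2$ on $123$, $145$, $246$ and $356$. This is a general V-stability condition. A polarization inducing it would exceed $1$ on these four subcurves, whereas its four values add up to $2d=4$. So $J_X(s)$ is not projective.
\end{Rem}

\section{Projectivity for families of curves}

The polarization found at a star point is not canonical. This is what makes the converse fail for families.

\begin{Thm}\label{thm:main2}
There are a flat projective family of curves $\X$ over an irreducible affine curve $S$, and a general V-stability condition $s$ on it, such that $J_\X(s)$ is projective over $S$ and is not isomorphic to any classical compactified Jacobian of $\X/S$.
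\end{Thm}

\begin{proof}
Choose distinct $a_1,\dots,a_4\in k$ and distinct $t_1,\dots,t_5\in k$, and set $f(t)=\prod(t-t_j)$. In $\PP^5\times\mathbb A^1$ consider the ten equations
\[
(a_i-a_j)x_ix_j=f(t)x_0(x_i-x_j)\quad(1\le i<j\le4),\qquad x_ix_5=0\quad(1\le i\le4).
\]
Where $f=0$, the fibre is the union $X=X_1\cup\dots\cup X_5$ of the five coordinate lines through $(1:0:\dots:0)$. Where $f\ne0$, it contains the line $L=\{x_1=\dots=x_4=0\}$ and the rational normal quartic $x_i/x_0=f(t)/(z-a_i)$, $x_5=0$, which meet in a node. The initial terms of the equations are the monomials $x_ix_j$, so the fibre equals this union, and all fibres have Hilbert polynomial $5m+1$.

Let $S$ be obtained from $\mathbb A^1$ by identifying $t_1,\dots,t_5$ to a seminormal point $o$. Identify the copies of $\PP^5$ over the $t_j$ by permuting $x_1,\dots,x_5$, so that the limit of $L$ at $t_j$ becomes $X_j$. The spaces of equations match, and we get a flat family $\X$ inside a projective bundle over $S$.

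Let $d=2$. Over $o$, let $s$ be induced by the polarization $\frac1{10}(8,3,3,3,3)$. Over the other points set $s_L=1$ and $s_{L^c}=2$. Since $s_{X_j}=1$ and $s_{X_j^c}=2$ for all $j$, this is a general V-stability condition on $\X$.

The fibres of $J=J_\X(s)$ away from $o$ are points. Over $o$, the semistable sheaves are the $I_W$ with $M_i=\OO_{X_i}$, $r=2$ and $W\in U$, and their isomorphism classes are the $T$-orbits. These correspond to five points of $\PP^1$, up to projectivity, such that the first differs from the others and the others are not all equal. The sheaves are exactly the nonsplit extensions of $B=\OO_{X_1}$ by $A=\OO_{X_1^c}$ given by nonzero vectors of $k^4/k(1,1,1,1)$. This gives a bijective morphism $\PP^2\to J_o$.

Let $\mathcal E=\OO^{\oplus3}\oplus\OO(-1)^{\oplus2}$ on $\X$. Every semistable sheaf is simple and has $\chi(I\otimes\mathcal E)=0$, so the determinant of cohomology of $I\otimes\mathcal E$ descends to a line bundle on $J$. The family over $\PP^2$ is an extension of $B\boxtimes\OO$ by $A\boxtimes\OO(1)$. Hence this line bundle has degree $\chi(A\otimes\mathcal E)=5-8=-3$ on $\PP^2$. Its inverse is ample on every fibre, so $J$ is projective over $S$.

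Now let $\psi$ be any numerical polarization on $\X$, of any characteristic $d'$. Its value on $L$ over the generic point of $S$ equals $\psi_{X_j}$ for each $j$. So $\psi_{X_j}=d'/5$. The fibres of the associated classical space away from $o$ are again points. Over $o$, the polystable sheaves are of the form $I_W$ with $r\equiv d'\pmod 5$ and $1\le r\le5$. For $r=1,4,5$ there is a single $T$-orbit. For $r=2$, and dually for $r=3$, the orbits correspond to five points of $\PP^1$ of which no three coincide. The fibre is then the bijective image of the del Pezzo surface $\overline M_{0,5}$, which contains two disjoint curves.

The space $J$ has a two-dimensional irreducible component, homeomorphic to $\PP^2$, in which any two curves meet. No classical compactified Jacobian of $\X/S$ has such a component.
\end{proof}

\end{document}
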